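\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\rem}{\mathbin{\mathrm{rem}}}

\title{A short proof of the Geil-Martin bound\\ for primary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Geil and Martin for codes from optimal generalised $C_{ab}$ polynomials. A single polynomial division replaces their analysis of well-behaving pairs. The argument gives a stronger estimate, which for certain unions of Hermitian curves is attained for every leading monomial.
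\end{abstract}

\section{Introduction}
In this paper we simplify the proof of the main explicit result of Geil and Martin~\cite{GM}. They refine the Feng-Rao bound for primary codes~\cite{AG} by a case distinction on the coefficients of a word~\cite[Th.\ 13 and 39]{GM}. From this they derive a closed formula bound for affine variety codes defined by an optimal generalised $C_{ab}$ polynomial $F$~\cite[Th.\ 25]{GM}. The derivation splits the words with a given leading monomial into as many as $\gcd(a,b)$ classes. It then introduces three families of sets of monomials, proves four inclusions by checking that suitable pairs are strongly one-way well-behaving, and minimises over the classes. None of these steps is needed. If the word comes from a polynomial $A$ with leading monomial $X^{\alpha_1}Y^{\alpha_2}$, we divide $Y^{\alpha_2}F$ by $A$. A congruence shows that one particular term survives the division, and it only remains to count the monomials in two rectangles. The one result that we quote is the division algorithm.

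The first step of this division is the S-polynomial of $F$ and $A$. Using it to count zeros goes back to Geil and H{\o}holdt~\cite{GH} (see also~\cite{G03}), in the situation where $A$ has just one monomial of highest weight. For relatively prime $a$ and $b$ this can always be arranged, and a recent treatment of that case is~\cite[Prop.\ 4.2]{GGHM}. Reduction modulo the polynomial of the word was used by Geil and \"Ozbudak~\cite{GO} in a case by case computation for the Klein quartic. Our contribution is the observation that for generalised $C_{ab}$ polynomials the remainder can be controlled without looking at any coefficient of $A$. We know of no earlier proof of~\cite[Th.\ 25]{GM} other than the original one.\\

Section~\ref{secfoot} fixes the notation and proves the form of the footprint bound that we use. Section~\ref{secmain} contains the new proof, together with the stronger estimate that comes out of it. In Section~\ref{secsharp} we show that this estimate can be exact. For completeness, Section~\ref{seclin} proves the general bounds \cite[Th.\ 13 and 39]{GM}. There the argument is the standard one, and the other sections do not depend on it. We conclude in Section~\ref{secconcl}. Results from~\cite{GM} are numbered as in the arXiv version.

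\section{Generalised $C_{ab}$ polynomials and the footprint bound}\label{secfoot}
Let $a$ and $b$ be different positive integers. Put $w(X)=b/\gcd(a,b)$, $w(Y)=a/\gcd(a,b)$ and $w(X^iY^j)=iw(X)+jw(Y)$. As $w(X)$ and $w(Y)$ are relatively prime,
\begin{equation}\label{eqcong}
w(X^iY^j)=w(X^{i'}Y^{j'})\quad\Longrightarrow\quad i\equiv i' \pmod{w(Y)}.
\end{equation}
The monomial ordering $\prec_w$ compares first the weights and then the exponents of $X$. We write $\lm(P)$ for the leading monomial of a polynomial $P$, and $\Supp(P)$ for the set of monomials occurring in it. The next definition is from~\cite{GM}.

\begin{definition}
A generalised $C_{ab}$ polynomial is a polynomial
$$F=X^a+\lambda Y^b+R(X,Y)\in\F_q[X,Y]$$
where $\lambda\neq0$ and every monomial of $R$ has weight less than $w(X^a)=w(Y^b)$. It is called optimal if it has $aq$ zeros in $\F_q^2$.
\end{definition}

Fix an optimal $F$, with zeros $P_1,\ldots,P_{aq}$, and note that $\lm(F)=X^a$. The words of the corresponding affine variety codes~\cite{FL} are of the form $\ev(A)=(A(P_1),\ldots,A(P_{aq}))$ with $A\in\F_q[X,Y]$. We denote the Hamming weight by $w_H$ and set
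$$\Delta=\{X^iY^j\mid 0\leq i<a,\ 0\leq j<q\}.$$

Recall the division algorithm~\cite[Sec.\ 2.3, Th.\ 3]{CLO}. Given non-zero polynomials $G_1,\ldots,G_s$, any polynomial $P$ can be written $P=Q_1G_1+\cdots+Q_sG_s+S$, where no monomial of the remainder $S$ is divisible by any $\lm(G_k)$, and where $\lm(Q_kG_k)\preceq_w\lm(P)$ whenever $Q_k\neq0$. This gives the following instance of the footprint bound~\cite{GH}.

\begin{proposition}\label{profoot}
Let $G_1,\ldots,G_s$ be non-zero polynomials in the ideal $\langle F,A\rangle$. Then $w_H(\ev(A))$ is at least the number of monomials in $\Delta$ that are divisible by some $\lm(G_k)$.
\end{proposition}
\begin{proof}
Call this number $m$, and let $Z$ be the set of points $P_t$ at which $A$ vanishes. Every function $Z\to\F_q$ is given by a polynomial. Passing to the remainder modulo $F,Y^q-Y,G_1,\ldots,G_s$ does not change the values on $Z$. Hence the other $aq-m$ monomials of $\Delta$ span the space of functions on $Z$, and $\#Z\leq aq-m$.
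\end{proof}

\section{Bounding the weight by one division}\label{secmain}
We first show the idea on the motivating example of~\cite[Ex.\ 2]{GM}.

\begin{example}
Consider the optimal polynomial $F=X^4+X^2+X+Y^6+Y^5+Y^3$ over $\F_8$, for which $w(X)=3$ and $w(Y)=2$. Let $A=X^3+\beta XY^3+\cdots$, where the dots stand for terms of lower weight. The remainder of $F$ modulo $A$ is $S=\beta X^2Y^3+Y^6+\cdots$. The term $Y^6$ is present whatever the coefficients of $A$ are, so $\lm(S)$ is $X^2Y^3$ or $Y^6$. In addition to the $8$ multiples of $X^3$ in $\Delta$ we get $5$ or $6$ multiples of $\lm(S)$. Thus $w_H(\ev(A))\geq13$.
\end{example}

In the following theorem, (\ref{eqGM}) is~\cite[Th.\ 25]{GM} and (\ref{eqnew}) is our strengthening of it.

\begin{theorem}\label{themain}
Let $F$ be an optimal generalised $C_{ab}$ polynomial and let $\vec c=\ev(A)$, where $\lm(A)=X^{\alpha_1}Y^{\alpha_2}\in\Delta$. Let $T$ be the remainder of $\alpha_1$ modulo $w(Y)$, and put
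$$e=\max\{0,\,q-\alpha_2-b\},\qquad \mu=\min\{e,\,Tb/a\}.$$
Then
\begin{equation}\label{eqnew}
w_H(\vec c)\geq(a-\alpha_1)(q-\alpha_2)+Te+(\alpha_1-T)\mu.
\end{equation}
In particular, with $\theta=q-w(X)-\alpha_1b/a$, we have
\begin{equation}\label{eqGM}
w_H(\vec c)\geq(a-\alpha_1)(q-\alpha_2)+\epsilon,
\end{equation}
where
$$\epsilon=\begin{cases}
0&\text{if } q-b\leq\alpha_2<q,\\
T(q-\alpha_2-b)&\text{if } \alpha_1\leq a-w(Y)\text{ and }\alpha_2<q-b,\\
\alpha_1(q-\alpha_2-b)&\text{if } \alpha_1>a-w(Y)\text{ and }\theta<\alpha_2<q-b,\\
T(q-\alpha_2-w(X))&\text{if } \alpha_1>a-w(Y)\text{ and }\alpha_2\leq\theta.
\end{cases}$$
\end{theorem}

In~\cite{GM} the factor $b/a$ in $\theta$ is written $(b-w(X))/(a-w(Y))$. This is the same number when $\gcd(a,b)>1$. When $\gcd(a,b)=1$ that quotient is undefined, but then the last two values of $\epsilon$ coincide.

The proof rests on one lemma.

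\begin{lemma}\label{lemdiv}
In the notation of Theorem~\ref{themain}, assume $T\neq0$ and let $S$ be the remainder of $Y^{\alpha_2}F$ modulo $A$. Then $S\neq0$, and
$$\lm(S)=X^dY^{\alpha_2+b-db/a}\quad\text{for some } d \text{ with } 0\leq d\leq\alpha_1-T.$$
\end{lemma}
\begin{proof}
Write $Y^{\alpha_2}F=QA+S$, where $\lm(Q)\lm(A)\preceq_wX^aY^{\alpha_2}$. We claim that $Y^{\alpha_2+b}$ does not occur in $QA$. Otherwise $Y^{\alpha_2+b}=NM$ with $N\in\Supp(Q)$ and $M\in\Supp(A)$, and
$$w(N)+w(M)=w(X^aY^{\alpha_2})\geq w(N)+w(\lm(A)).$$
So $M$ is a power of $Y$ of the same weight as $\lm(A)$. By~(\ref{eqcong}) this forces $T=0$, a contradiction.

As $Y^{\alpha_2+b}$ occurs in $Y^{\alpha_2}F$, it therefore occurs in $S$, and
$$Y^{\alpha_2+b}\preceq_w\lm(S)\preceq_wX^aY^{\alpha_2}.$$
The two outer monomials have the same weight. Hence $\lm(S)=X^dY^{\alpha_2+b-db/a}$ with $0\leq d\leq a$, and $w(Y)$ divides $d$ by~(\ref{eqcong}). The exponent of $Y$ is at least $\alpha_2$, but $\lm(A)$ does not divide $\lm(S)$. So $d<\alpha_1$, and being a multiple of $w(Y)$, $d$ is at most $\alpha_1-T$.
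\end{proof}

\begin{proof}[Proof of Theorem~\ref{themain}]
There are $(a-\alpha_1)(q-\alpha_2)$ multiples of $\lm(A)$ in $\Delta$. By Proposition~\ref{profoot} this proves~(\ref{eqnew}) if $T=0$ or $e=0$. Otherwise take $S\in\langle F,A\rangle$ and $d$ from Lemma~\ref{lemdiv}. The monomials $X^iY^j$ with
$$d\leq i<\alpha_1,\qquad \alpha_2+b-db/a\leq j<q$$
lie in $\Delta$ and are divisible by $\lm(S)$ but not by $\lm(A)$. Since $\alpha_1-d\geq T$, their number is
\begin{align*}
(\alpha_1-d)(e+db/a)&=Te+(\alpha_1-T-d)\,e+d\,(\alpha_1-d)b/a\\
&\geq Te+(\alpha_1-T-d)\,\mu+d\,\mu .
\end{align*}
Proposition~\ref{profoot} applied to $A$ and $S$ now gives~(\ref{eqnew}).

It remains to read off~(\ref{eqGM}). In the first two cases $\epsilon=Te$. In the last two, $\alpha_1-T=a-w(Y)$, so that $(\alpha_1-T)b/a=b-w(X)$ and $\theta=q-b-Tb/a$. Thus $\mu=e$ in the third case and $\mu=Tb/a$ in the fourth. Accordingly $Te+(\alpha_1-T)\mu$ equals $\alpha_1e$ or $T(e+b-w(X))$, which is $\epsilon$.
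\end{proof}

\begin{remark}
The last paragraph shows that (\ref{eqnew}) and (\ref{eqGM}) differ only in the second case, where the gain is $(\alpha_1-T)\mu$. So (\ref{eqnew}) is strictly stronger precisely when $T\neq0$, $w(Y)<\alpha_1<a-w(Y)$ and $\alpha_2<q-b$. According to~\cite[Rem.\ 31]{GM}, nothing better than (\ref{eqGM}) follows from~\cite[Th.\ 13]{GM}. There is no conflict, as that theorem multiplies $A$ only by monomials, while our multiplier $Q$ is a polynomial depending on $A$.
\end{remark}

\begin{example}
Let $q=32$ and $(a,b)=(16,20)$ as in~\cite[Ex.\ 7]{GM}, so that $w(Y)=4$. For $\lm(A)=X^5$ the estimate rises from $364$ to $369$. For $\lm(A)=X^{11}$ it rises from $196$ to $226$.
\end{example}

\section{A family for which the bound is attained}\label{secsharp}
Let $q=r^2$, let $U$ be a proper additive subgroup of $\F_r$, and define
\begin{equation}\label{eqherm}
H=X^r+X-Y^{r+1},\qquad F=\prod_{u\in U}(H-u).
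\end{equation}
Put $a=r\,\#U$ and $b=(r+1)\,\#U$, so that $w(X)=r+1$ and $w(Y)=r$. As $\#U$ is a power of the characteristic, the part of $F$ of highest weight is $(X^r-Y^{r+1})^{\#U}=X^a-Y^b$. On $\F_q$ the trace $x^r+x$ takes every value in $\F_r$ exactly $r$ times, and the norm $y^{r+1}$ takes every non-zero value in $\F_r$ exactly $r+1$ times. In particular each of the disjoint curves $H=u$ has $rq$ points, and $F$ is an optimal generalised $C_{ab}$ polynomial. The words below extend the products of linear factors used for norm-trace codes in~\cite{G03}.

\begin{proposition}
Let $F$ be as in~(\ref{eqherm}). For every $X^{\alpha_1}Y^{\alpha_2}\in\Delta$ there is a polynomial $A$ with this leading monomial for which equality holds in~(\ref{eqnew}).
\end{proposition}
\begin{proof}
Choose $\tau\in\F_r\setminus U$ and let
$$\mathcal X=\{x\in\F_q\mid x^r+x\in\tau+U\},\qquad\mathcal Y=\{y\in\F_q\mid y^{r+1}\in\tau+U\}.$$
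As $0\notin\tau+U$, these sets have $a$ and $b$ elements. Every point of $\mathcal X\times\mathcal Y$ is a zero of $F$, and a zero $(x,y)$ of $F$ has $x\in\mathcal X$ if and only if $y\in\mathcal Y$. For $d\in\{0,\alpha_1-T\}$ consider
$$A=\prod_{u\in U'}(H-u)\prod_{x\in\mathcal X'}(X-x)\prod_{y\in\mathcal Y'}(Y-y),$$
where $U'\subseteq U$, $\mathcal X'\subseteq\mathcal X$ and $\mathcal Y'\subseteq\F_q$ have $d/r$, $\alpha_1-d$ and $\alpha_2$ elements, respectively. Then $\lm(A)=X^{\alpha_1}Y^{\alpha_2}$.

If $e=0$, take $d=0$ and $\mathcal Y'\supseteq\F_q\setminus\mathcal Y$. The word $\ev(A)$ is then non-zero exactly on $(\mathcal X\setminus\mathcal X')\times(\mathcal Y\setminus\mathcal Y')$, so its weight is $(a-\alpha_1)(q-\alpha_2)$.

If $e>0$, take $\mathcal Y'$ disjoint from $\mathcal Y$. On a curve $H=u$ with $u\in U\setminus U'$, each $x\in\mathcal X'$ gives $r+1$ zeros of $A$, each $y\in\mathcal Y'$ gives $r$ zeros, and no zero is counted twice. Hence
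\begin{align*}
w_H(\ev(A))&=\frac{a-d}{r}\big(rq-r\alpha_2-(r+1)(\alpha_1-d)\big)\\
&=(a-\alpha_1)(q-\alpha_2)+(\alpha_1-d)(e+db/a).
\end{align*}
This is the right side of~(\ref{eqnew}) if we take $d=0$ when $\mu=e$, and $d=\alpha_1-T$ when $\mu=Tb/a$.
\end{proof}

\section{The bound for general linear codes}\label{seclin}
Let $\{\vec u_t\}$, $\{\vec v_t\}$ and $\{\vec w_t\}$ be three bases of $\F_q^n$ indexed by $\mathcal I=\{1,\ldots,n\}$, and let $\ast$ be the componentwise product. For $\vec x\neq\vec0$ let $\rho(\vec x)$ be the largest $l$ such that $\vec w_l$ occurs in the expansion of $\vec x$, and put $\rho(\vec0)=0$. The following notion is~\cite[Def.\ 38]{GM}.

\begin{definition}\label{defsowb}
Let $K\subseteq\mathcal I$. A pair $(s,j)\in K\times\mathcal I$ is strongly one-way well-behaving (SOWB) with respect to $K$ if $\rho(\vec u_t\ast\vec v_j)<\rho(\vec u_s\ast\vec v_j)$ for all $t\in K\setminus\{s\}$.
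\end{definition}

For $E\subseteq K$ let $\Lambda(E,K)$ be the set of non-zero values $\rho(\vec u_s\ast\vec v_j)$, where $s\in E$ and $(s,j)$ is SOWB with respect to $K$. In this notation \cite[Th.\ 39]{GM} reads as follows. The set $J$ records any prior knowledge of vanishing coefficients.

\begin{theorem}\label{thelin}
Let $\vec c=\sum_{t=1}^i\beta_t\vec u_t$ with $\beta_i\neq0$, and let $0\leq v<i$. Let $J\subseteq\{1,\ldots,i-1\}$ contain every $t<i$ with $\beta_t\neq0$, and write $J_z=\{t\in J\mid t\leq z\}\cup\{i\}$. Then $w_H(\vec c)$ is at least the smallest of the numbers
$$\#\Lambda(\{i\},J_{i-v-1})\qquad\text{and}\qquad\#\Lambda(\{z,i\},J_z),\quad z\in J,\ z\geq i-v.$$
\end{theorem}
\begin{proof}
If $\beta_t=0$ for $i-v\leq t<i$, let $(E,K)=(\{i\},J_{i-v-1})$. Otherwise let $(E,K)=(\{z,i\},J_z)$, where $z<i$ is maximal with $\beta_z\neq0$. In both cases $E\subseteq\{t\mid\beta_t\neq0\}\subseteq K$. So if $s\in E$ and $(s,j)$ is SOWB with respect to $K$, then
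$$\rho(\vec c\ast\vec v_j)=\rho\Big(\sum_t\beta_t\,\vec u_t\ast\vec v_j\Big)=\rho(\vec u_s\ast\vec v_j).$$
Vectors with different non-zero values of $\rho$ are linearly independent. We thus have $\#\Lambda(E,K)$ independent vectors $\vec c\ast\vec v_j$, and they all vanish outside the support of $\vec c$.
\end{proof}

\begin{remark}
The version for affine variety codes, \cite[Th.\ 13]{GM}, is a special case. Let $\mathcal G$ be a Gr\"obner basis for the ideal of the evaluation points, and let $M_1\prec\cdots\prec M_n$ be the monomials divisible by no leading monomial of $\mathcal G$. Take $J=\{1,\ldots,i-1\}$ and $\vec u_t=\vec v_t=\vec w_t=\ev(M_t)$, so that $\rho(\ev(P))$ is the index of $\lm(P\rem\mathcal G)$. In~\cite[Def.\ 12]{GM}, the pair $(M_s,M_j)$ is SOWB with respect to $K$ if
$$\lm(PM_j\rem\mathcal G)=\lm(M_sM_j\rem\mathcal G)$$
whenever $M_s\in\Supp(P)\subseteq\{M_t\mid t\in K\}$. Applying this to $P=M_s+\gamma M_t$ for all $\gamma\in\F_q$ gives the inequality in Definition~\ref{defsowb}. Hence the sets $\mathcal L(t)$ of that theorem satisfy $\mathcal L(t)\subseteq\Lambda(\{i-t,i\},J_{i-t})$ for $t\leq v$ and $\mathcal L(v+1)\subseteq\Lambda(\{i\},J_{i-v-1})$. So $w_H(\vec c)\geq\min_t\#\mathcal L(t)$, as it asserts.
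\end{remark}

\section{Conclusion}\label{secconcl}
For an optimal generalised $C_{ab}$ polynomial, the bound of Geil and Martin follows from two leading monomials: that of $A$, and that of the remainder of $Y^{\alpha_2}F$ modulo $A$. The same two monomials give the stronger estimate~(\ref{eqnew}). For the values of $q$, $a$ and $b$ in Section~\ref{secsharp}, no bound that uses only these values and $\lm(A)$ can be better. Those examples are reducible when $\gcd(a,b)>1$, and we have not determined the true minimum distances of the codes defined by irreducible polynomials.

\begin{thebibliography}{9}
\bibitem{AG} H.~E. Andersen and O.~Geil. Evaluation codes from order domain theory. \emph{Finite Fields Appl.}, 14(1):92--123, 2008.
\bibitem{CLO} D.~Cox, J.~Little, and D.~O'Shea. \emph{Ideals, Varieties, and Algorithms}. Springer, third edition, 2007.
\bibitem{FL} J.~Fitzgerald and R.~F. Lax. Decoding affine variety codes using Gr\"obner bases. \emph{Des. Codes Cryptogr.}, 13(2):147--158, 1998.
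\bibitem{GGHM} C.~Galindo, O.~Geil, F.~Hernando, and R.~Matsumoto. Impure quantum locally recoverable codes from multi-level affine variety codes on products of curves. arXiv:2612.19804, 2026.
\bibitem{G03} O.~Geil. On codes from norm-trace curves. \emph{Finite Fields Appl.}, 9(3):351--371, 2003.
\bibitem{GH} O.~Geil and T.~H{\o}holdt. Footprints or generalized Bezout's theorem. \emph{IEEE Trans. Inform. Theory}, 46(2):635--641, 2000.
\bibitem{GM} O.~Geil and S.~Martin. An improvement of the Feng-Rao bound for primary codes. arXiv:1307.3107, 2013.
\bibitem{GO} O.~Geil and F.~\"Ozbudak. On affine variety codes from the Klein quartic. \emph{Cryptogr. Commun.}, 11(2):237--257, 2019.
\end{thebibliography}
\end{document}
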